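# The hydrodynamic limit of the reaction-diffusion master equation for arbitrary mass-action networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reaction-diffusion master equation (RDME) describes particles that hop on a lattice and react when they share a site. Montefusco, Schütte and Winkelmann gave a formal derivation of its hydrodynamic limit under detailed balance. We prove the limit for every mass-action network, with any number of species, reactions of any order and no balance or mass-control condition. The result holds in every dimension $d$, from Poisson initial data, for as long as the limiting reaction-diffusion partial differential equation (RDPDE) has a smooth solution. On a lattice of side $N$, the local statistics are Poissonian up to an error of order $N^{-1}$, $N^{-2}\log N$ or $N^{-2}$ for $d=1$, $d=2$ or $d\ge3$, and these orders are optimal. We also obtain the optimal rate for the empirical density, and Gaussian fluctuations for $d\le3$. Under detailed balance, the cosh-type gradient structure of the RDME converges to that of the RDPDE along solutions.

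## 1 Introduction

Models in which molecules hop between small compartments and react inside them are a standard description of spatially resolved chemical kinetics. Their forward equation is the RDME. For well-mixed systems, the passage to a deterministic description is settled by Kurtz's theorem [15], which needs no hypothesis on the network and holds for as long as the solution of the rate equation exists. This paper proves a spatial counterpart of that theorem.

In the hydrodynamic regime there are $N^d$ sites, particles jump at rates of order $N^2$, and both the reaction constants and the number of particles per site are of order one. The obstacle is that the reaction rates are polynomials in unbounded occupation numbers. Earlier work deals with it in three ways.

The first is to bound the occupation numbers by an exclusion rule [7, 17]. For exclusion dynamics, Jara and Menezes [13] obtained quantitative entropy bounds and non-equilibrium fluctuations for $d\le3$. The second is to let the number of particles per site diverge [1, 2], which is a different limit. In that regime, Franco and Groisman [11] reach the blow-up time of a scalar equation. The third, which is closest to our setting, is to choose networks whose correlation functions can be bounded a priori. Boldrighini, De Masi, Pellegrinotti and Presutti [3, 4, 8] treat one species whose polynomial death rate dominates its birth rate. Kotelenez [14] treats linear creation with quadratic annihilation, and Perrut [19] treats a particular two-species model.

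For general networks with detailed balance, Montefusco, Schütte and Winkelmann [18] applied the coarse-graining method of Maas and Mielke [16]. They inserted product Poisson distributions into the gradient structure of the RDME and recovered that of the RDPDE as $N\to\infty$. They did not show that the solution is close to these distributions, and left a rigorous proof open. Heinze, Mielke and Stephan [12] have since proved a discrete-to-continuum limit for such gradient structures, starting from the deterministic lattice equations. To our knowledge, the stochastic problem has remained open, even under detailed balance.

We prove the following for every mass-action network.

1. With overwhelming probability, occupation numbers stay below $\log N$ and the smoothed density converges uniformly in space and time (Theorem 1).
2. Local equilibrium holds at the optimal rate (Theorem 2).
3. The empirical density converges at the optimal rate, with Gaussian fluctuations for $d\le3$ (Theorem 3).
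4. For positive initial profiles, the relative entropy obeys the bound found in [13] for exclusion. Under detailed balance, the driving function and the dissipation potentials converge along solutions (Theorem 4).

Global moment bounds are unavailable in this generality, since the process may explode. We work instead with generating functions, which diffusion transports exactly. This is a form of the classical duality for independent random walks, and the idea of iterating short-time estimates over good configurations also appears in [8]. Two steps make these tools sufficient for all networks. A bootstrap lets the smoothed density and the occupation numbers control each other. A single Gronwall inequality for the generating function then replaces the hierarchy of correlation functions.

Sec. 2 introduces the models, and sec. 3 the generating functions. Sec. 4 proves the limit theorems, sec. 5 treats the gradient structures, and sec. 6 concludes. Two longer calculations are in the appendices.

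## 2 Reaction-diffusion systems

We consider a finite network of reactions among $S$ species,
$$\alpha_r^1\mathbb A^1+\dots+\alpha_r^S\mathbb A^S\xrightarrow{\,k_r\,}\beta_r^1\mathbb A^1+\dots+\beta_r^S\mathbb A^S,\qquad \alpha_r,\beta_r\in\mathbb N^S,\quad k_r>0 .$$
Reverse reactions, if present, are listed separately. We write $\gamma_r=\beta_r-\alpha_r$, $|z|=\sum_s|z^s|$ and $z^\alpha=\prod_s(z^s)^{\alpha^s}$. The integer $p\ge1$ is an upper bound for all $|\alpha_r|$ and $|\beta_r|$. Species $s$ has the diffusion tensor $D^s=\operatorname{diag}(D^s_1,\dots,D^s_d)$, whose entries are smooth and strictly positive on $\mathbb T^d$.

### 2.1 The reaction-diffusion master equation (RDME)

Let $V=\mathbb Z_N^d\times\{1,\dots,S\}$. A function $\phi$ on $V$ has scalar values $\phi(y)$ for $y\in V$ and vector values $\phi(i)\in\mathbb C^S$ at sites $i$. The pairing $\langle\phi,\psi\rangle=\sum_y\phi(y)\psi(y)$ and the norms $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ are not normalized. We write $\mathbf 1_y$ for the indicator of $y$, and $z\mathbf 1_i$ for the vector $z$ placed at site $i$. Functions on $\mathbb T^d$ are evaluated at the points $i/N$. Configurations are elements $n\in\mathcal N=\mathbb N^V$.

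**Reaction.** Reaction $r$ at site $i$ changes $n$ to $n+\gamma_r\mathbf 1_i$ at rate $k_rB^{\alpha_r}(n(i))$, where
$$B^\alpha(\nu)=\prod_s\nu^s(\nu^s-1)\cdots(\nu^s-\alpha^s+1).$$

**Diffusion.** A particle moves from $y$ to $y'$ at total rate $\omega(y,y')n(y)$. Here
$$\omega(y,y')=N^2D^s_\ell\big((i+\tfrac12e_\ell)/N\big)\quad\text{if }\{y,y'\}=\{(i,s),(i+e_\ell,s)\},$$
and $\omega=0$ otherwise. Define
$$\Delta_N\phi(y)=\sum_{y'}\omega(y,y')(\phi(y')-\phi(y)),\qquad \mathcal E(\phi)=\sum_{y,y'}\omega(y,y')|\phi(y')-\phi(y)|^2 .$$
The matrices $P_t=e^{t\Delta_N}$ are symmetric and stochastic, so they contract all three norms. For $0<t\le T$,
$$\|P_t\phi\|_\infty\le C\epsilon(t)\|\phi\|_1,\qquad \mathcal E(P_t\phi)\le t^{-1}\|\phi\|_2^2,\qquad \epsilon(t):=(1+N^2t)^{-d/2}.\tag{1}$$
The first bound is Nash's heat-kernel estimate for uniformly elliptic conductances [6, 9]. The second follows from the spectral theorem.

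**Reaction-diffusion.** These rates define a Markov chain $(n_t)$, up to a possible explosion time, with filtration $(\mathcal F_t)$. The RDME is the forward equation for $u_t(n)=\mathbb P(n_t=n)$. With
$$\chi^m(n)=\prod_{y\in V}e^{-m(y)}\frac{m(y)^{n(y)}}{n(y)!},$$
we take $u_0=\chi^{c_0}$ for a smooth profile $c_0:\mathbb T^d\to[0,\infty)^S$.

### 2.2 The reaction-diffusion partial differential equation (RDPDE)

The RDPDE is
$$\partial_tc=\operatorname{div}(D\nabla c)+f(c),\qquad f(c)=\sum_rk_rc^{\alpha_r}\gamma_r .\tag{2}$$
It has a smooth nonnegative solution on a maximal interval $[0,T^*)$; see [20] for the question of when $T^*=\infty$. **Throughout, $T<T^*$ is arbitrary and fixed.**

We also use the solution $m$ of the lattice equation $\dot m=\Delta_Nm+f(m)$, $m_0=c_0$. For smooth $\varphi$, Taylor's formula gives $\Delta_N\varphi=\operatorname{div}(D\nabla\varphi)+O(N^{-2})$. By Duhamel's formula and Gronwall's lemma, $m$ therefore exists on $[0,T]$ for large $N$, and
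$$\sup_{t\le T}\|m_t-c_t\|_\infty\le CN^{-2},\qquad 0\le m_t\le M:=1+\max_{s,\,t\le T,\,x}c^s_t(x).\tag{3}$$
Nonnegativity holds because every negative term of $f^s(c)$ contains the factor $c^s$. For the same reason, $c$ and $m$ are bounded away from zero if $c_0$ is strictly positive.

We always take $N$ large and set
$$K=\log N,\qquad \delta=N^{-2d/(d+2)},\qquad \theta=\theta_N=\begin{cases}N^{-1}&d=1,\\ N^{-2}\log N&d=2,\\ N^{-2}&d\ge3.\end{cases}$$
Then $\epsilon(\delta)\le\delta$, $\int_0^T\epsilon(t)\,dt\le C\theta$ and $N^{-2}\le\min(\delta,\theta)$. Constants $C$ may depend on the fixed data, but not on $N$, time or position. A quantity is *negligible* if it is $O(N^{-A})$ for every $A$. Finally, let
$$\rho_t=P_\delta n_t,\qquad \tau=\inf\{t:\|n_t\|_\infty>K\},\qquad \mathbb E_t[\,\cdot\,]=\mathbb E[\,\cdot\,;\,t<\tau].$$
Thus $\rho_t$ is the density smoothed on the macroscopic length $\delta^{1/2}$. There is no explosion before $\tau$.

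## 3 Generating functions for the RDME

In secs. 3 and 4 and in Appendix A, we replace the reaction rates by
$$\lambda_r(\nu)=k_rB^{\alpha_r}(\nu)\,\mathbf 1\{\max_s\nu^s\le K\}\le CK^p .$$
This does not change the process up to and including time $\tau$, so it does not affect the statements of our theorems. The total particle number is now at most its initial value plus $p$ times a Poisson process. It thus has all exponential moments, which justifies the martingale identities below.

We write $\mathcal L=\mathcal L_R+\mathcal L_D$ for the generator, and $F(n)(i)=\sum_r\lambda_r(n(i))\gamma_r$ for the reaction drift.

### 3.1 Generating functions in a nutshell

For $\phi\in\mathbb C^V$ let
$$Z(n,\phi)=\prod_y(1+\phi(y))^{n(y)},\qquad\text{so that}\qquad \mathbb E_{\chi^m}Z(\cdot,\phi)=e^{\langle m,\phi\rangle}.$$
The derivative $\partial_z^\alpha Z(n,z\mathbf 1_i)$ at $z=0$ equals $B^\alpha(n(i))$. Bounds for complex $\phi$ therefore give bounds on reaction rates through Cauchy's estimates.

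**Diffusion.** Directly from the rates, $\mathcal L_DZ=\sum_y\Delta_N\phi(y)\,\partial Z/\partial\phi(y)$. Hence
$$(\partial_w+\mathcal L_D)\,Z(n,P_{t-w}\phi)=0 .\tag{4}$$

**Reaction.** When $\phi$ avoids the value $-1$, we have $\mathcal L_RZ=Z\,\Gamma$ with
$$\Gamma(n,\phi)=\sum_{i,r}\lambda_r(n(i))\big[(1+\phi(i))^{\gamma_r}-1\big].$$
For any $\phi$, reaction $r$ at site $i$ changes $Z$ by $Z(n-\alpha_r\mathbf 1_i,\phi)\,[(1+\phi(i))^{\beta_r}-(1+\phi(i))^{\alpha_r}]$. Writing $|\phi|$ for the function $y\mapsto|\phi(y)|$, we get
$$|\mathcal L_RZ(n,\phi)|\le C_b\,Z(n,|\phi|)\sum_{i,r}\lambda_r(n(i))\,|\phi(i)|\qquad\text{if }\|\phi\|_\infty\le b.\tag{5}$$
If $\|\phi\|_\infty\le\frac12$, Taylor's formula also gives
$$|\log Z-\langle n,\phi\rangle|\le\langle n,|\phi|^2\rangle,\qquad |\Gamma-\langle F(n),\phi\rangle|\le C\sum_{i,r}\lambda_r(n(i))\,|\phi(i)|^2,\tag{6}$$
where $\log Z=\langle n,\log(1+\phi)\rangle$.

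**Reaction-diffusion.** By (4), for real $\phi\ge-\frac12$ the process
$$w\mapsto Z(n_w,P_{t-w}\phi)\exp\Big(-\int_0^w\Gamma(n_{w'},P_{t-w'}\phi)\,dw'\Big)\tag{7}$$
is a martingale on $[0,t]$. If $0\le\phi\le b$, then $|\Gamma|\le C_bK^p\|\phi\|_1$ and $Z\le e^{\langle n,\phi\rangle}$. Therefore
$$\mathbb E[Z(n_t,\phi)\mid\mathcal F_w]\le\exp\big(\langle P_{t-w}n_w,\phi\rangle+C_bK^p(t-w)\|\phi\|_1\big).\tag{8}$$

### 3.2 Equilibration in short times

A bounded smoothed density produces almost Poissonian statistics a time $\delta$ later. To state this, let $\mathcal G_t=\{\|\rho_{t-\delta}\|_\infty\le M+1\}$ for $t\ge\delta$, and let $\mathcal G_t$ be the sure event for $t<\delta$.

**Lemma 1.** *(a) For $0\le\phi\le b$ and $N\ge N_0(b)$,*
$$\mathbb E[Z(n_t,\phi);\mathcal G_t]\le e^{(M+2)\|\phi\|_1}.$$
*For $t\ge\delta$, the same bound holds conditionally on $\mathcal F_{t-\delta}$.*

*(b) For $t\ge\delta$, on $\mathcal G_t$,*
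$$\big\|\mathbb E[F(n_t)\mid\mathcal F_{t-\delta}]-f(\rho_{t-\delta})\big\|_\infty\le CK^p\delta .$$

*Proof.* For (a), use (8) with $w=\max(t-\delta,0)$ and note that $K^p\delta\to0$. When $t<\delta$, keep the factor $Z(n_0,P_t\phi)$ from (7) in place of its upper bound $e^{\langle P_tn_0,\phi\rangle}$. Its expectation is $e^{\langle m_0,P_t\phi\rangle}\le e^{M\|\phi\|_1}$.

For (b), take $\phi=z\mathbf 1_i$ with $z\in\mathbb C^S$ and $|z|\le\frac12$. Dynkin's formula, (4), (5) and (8) give, on $\mathcal G_t$,
$$\big|\mathbb E[Z(n_t,\phi)\mid\mathcal F_{t-\delta}]-Z(n_{t-\delta},P_\delta\phi)\big|\le CK^p\int_{t-\delta}^t\mathbb E\big[Z(n_w,P_{t-w}|\phi|)\mid\mathcal F_{t-\delta}\big]dw\le CK^p\delta .$$
By (1),
$$\langle n_{t-\delta},|P_\delta\phi|^2\rangle\le\|P_\delta\phi\|_\infty\langle\rho_{t-\delta},|\phi|\rangle\le C\delta .$$
Hence (6) yields
$$\mathbb E[(1+z)^{n_t(i)}\mid\mathcal F_{t-\delta}]=e^{z\cdot\rho_{t-\delta}(i)}+O(K^p\delta).$$
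By Cauchy's estimates, $B^{\alpha_r}(n_t(i))$ has conditional expectation $\rho_{t-\delta}(i)^{\alpha_r}+O(K^p\delta)$. Finally, $|k_rB^{\alpha_r}(\nu)-\lambda_r(\nu)|\le Ce^{-2K}e^{3|\nu|}$, so by (a) the cutoff contributes $O(N^{-2})$. ∎

## 4 Hydrodynamic limit using generating functions

### 4.1 The limit $N\to\infty$

**Theorem 1.** *For every network and every $T<T^*$, outside an event of negligible probability,*
$$\tau>T\qquad\text{and}\qquad\sup_{t\le T}\|\rho_t-c_t\|_\infty\le C(\log N)^{p+1}N^{-d/(d+2)} .$$
*In particular, $N^{-d}\langle n_t,\varphi\rangle\to\int c_t\cdot\varphi\,dx$ in probability, uniformly in $t\le T$, for every smooth $\varphi$.*

*Proof.* Put $h=K^{p+1}\delta^{1/2}$ and, for $w\ge\delta$, $\zeta_w=F(n_w)-\mathbb E[F(n_w)\mid\mathcal F_{w-\delta}]$. Define
$$\xi_t=\rho_t-P_{t+\delta}m_0-\int_0^tP_{t+\delta-w}F(n_w)\,dw,\qquad I_t=\int_\delta^{t\vee\delta}P_{t+\delta-w}\zeta_w\,dw .$$

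*Step 1: the good event.* We claim that, outside an event of negligible probability, the following hold at all grid times $t\in N^{-d-3}\mathbb N\cap[0,T]$.

- (E1) If $\mathcal G_t$ occurs, then $\|n_t\|_\infty\le K/2$.
- (E2) If $\|n_t\|_\infty\le K$, then $\|\xi_t\|_\infty\le h$.
- (E3) $\|I_t\|_\infty\le h$.
- (E4) There are at most $K/(2p)$ jumps in $(t,t+N^{-d-3}]\cap[0,\tau]$.

There are polynomially many grid times and points $y\in V$, so it suffices to treat one of each. Fix $A\ge1$ and put $L=\pm AK/h$.

For (E1), Lemma 1(a) with $\phi=(e^{2A}-1)\mathbf 1_y$ bounds the failure probability by $C_AN^{-A}$.

For (E2), take $\phi=LP_\delta\mathbf 1_y$. By (1), $\|\phi\|_\infty\le\frac12$ and $K^p\|\phi\|_2^2\le CA^2$. The martingale (7) has mean $e^{\langle m_0,P_t\phi\rangle}$, so (6) gives
$$\mathbb E\big[e^{L\xi_t(y)};\,\|n_t\|_\infty\le K\big]\le e^{CA^2}.$$
By Markov's inequality, the failure probability is at most $2e^{CA^2}N^{-A}$.

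For (E3), note that $I_t(y)$ is the average over $w\in[0,\delta)$ of
$$\delta\sum_{j\ge1:\ w+j\delta\le t}\big(P_{t+\delta-w-j\delta}\,\zeta_{w+j\delta}\big)(y).$$
This is a sum of at most $T/\delta$ martingale differences, each bounded by $CK^p\delta$. The Azuma–Hoeffding and Jensen inequalities give $\mathbb Ee^{LI_t(y)}\le e^{CL^2K^{2p}\delta}=e^{CA^2}$, and we conclude as for (E2).

For (E4), the total jump rate before $\tau$ is at most $CN^{d+2}K^p\le N^{d+3}$. The number of jumps is thus dominated by a Poisson variable of mean one, which exceeds $K/(2p)$ with negligible probability.

*Step 2: the bootstrap.* We work on the good event. Let
$$\sigma=\inf\{t:\|\rho_t\|_\infty>M+1\},\qquad t_*=T\wedge\tau\wedge\sigma,\qquad \operatorname{err}(t)=\|\rho_t-P_\delta m_t\|_\infty .$$
At time zero, (E1) and (E2) give $\operatorname{err}(0)\le h$ and $t_*>0$.

Given $t\in(0,t_*]$, let $t'$ be the last grid time strictly before $t$. Then $\mathcal G_w$ occurs for all $w\le t'$. A jump changes $n$ by at most $p$ in $\|\cdot\|_\infty$ and $2p$ in $\|\cdot\|_1$. Hence (E1), (E4) and (1) imply
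$$\|n_t\|_\infty\le K,\qquad\|\rho_t-\rho_{t'}\|_\infty\le CK\delta .\tag{9}$$
By (E2), (E3) and Lemma 1(b),
$$\rho_{t'}=P_{t'+\delta}m_0+\int_\delta^{t'\vee\delta}P_{t'+\delta-w}f(\rho_{w-\delta})\,dw+O(h).$$
Duhamel's formula and $m_w=P_\delta m_{w-\delta}+O(\delta)$ give the same identity with $P_\delta m$ in place of $\rho$. Also $\|m_t-m_{t'}\|_\infty\le CN^{-d-1}\le Ch$. Since $f$ is Lipschitz on $[0,M+1]^S$, we obtain
$$\operatorname{err}(t)\le Ch+C\int_0^t\operatorname{err}(w)\,dw\qquad(t\le t_*).$$

Thus $\operatorname{err}\le Ch$ on $[0,t_*]$. In particular $\|\rho_{t_*}\|_\infty<M+1$, while $\|n_{t_*}\|_\infty\le K$ by (9). The paths are right-continuous step functions, so neither $\sigma$ nor $\tau$ equals $t_*$. Therefore $\tau\wedge\sigma>T$.

The assertions now follow from (3), from $\|n_t\|_1=\|\rho_t\|_1\le CN^d$, and from $\|P_\delta\varphi-\varphi\|_\infty\le C\delta$ for smooth $\varphi$. ∎

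The proof also shows that $\sup_{t\le T}\mathbb P(\mathcal G_t^c)$ is negligible.

### 4.2 Local equilibrium

We now justify the Poisson ansatz of [18] and determine its accuracy.

**Theorem 2.** *Let $q\in\mathbb N$ and $b\ge1$. Suppose that $\Phi$ depends only on $q$ distinct coordinates $y_1,\dots,y_q$, at arbitrary positions, and that $|\Phi(n)|\le b^{\,n(y_1)+\dots+n(y_q)}$. Then*
$$\sup_{t\le T}\big|\mathbb E_t\Phi(n_t)-\mathbb E_{\chi^{c_t}}\Phi\big|\le C_{q,b}\,\theta_N .$$
*The same holds with $m_t$ in place of $c_t$. The order $\theta_N$ cannot be improved in any dimension.*

*Proof.* Fix $a>0$. For a time $w$ and $\psi\in\mathbb C^V$ with $\|\psi\|_1\le a$, put $\varepsilon=\|\psi\|_\infty$ and
$$G=G_w(\psi)=Z(n_w,\psi)\,e^{-\langle m_w,\psi\rangle},\qquad U=\langle n_w,|\psi|\rangle,$$
$$X=\langle F(n_w)-f(m_w),\psi\rangle,\qquad Y=\langle n_w-m_w,\psi\rangle .$$
For $\varepsilon\le\frac12$, also put $W=\Gamma(n_w,\psi)-\langle F(n_w),\psi\rangle$. We derive a closed inequality for the bounded function
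$$v(w)=\sup_{\|\psi\|_1\le a}|\mathbb E_wG_w(\psi)-1| .$$

*Step 1: tails.* For $\psi\ne0$, let $L=2+1/\varepsilon$, $b_0=e^{2a+1}$ and $\phi=e^{L|\psi|}-1$. Then $Z(n_w,\phi)=e^{LU}$ and $0\le\phi\le b_0\min(1,L|\psi|)$. Lemma 1(a) gives $\mathbb E[e^{LU};\mathcal G_w]\le e^{LA_0}$, where $A_0=(M+2)ab_0$. Consequently,
$$\mathbb E[e^{2U};\,U>A_0+1,\ \mathcal G_w]\le e^{2A_0-1/\varepsilon}\le C\varepsilon .$$
On $\{w<\tau\}$ we have $e^{2U}\le N^{2a}$, so $\mathcal G_w^c$ contributes negligibly to $\mathbb E_w$. Hence
$$\mathbb E_w[e^{2U};\,U>A_0+1]\le C(\varepsilon+\theta),\qquad\mathbb E_we^{2U}\le C.\tag{10}$$
In particular, $n_w(y)$ has bounded moments of every order under $\mathbb E_w$.

*Step 2: second moments.* The entire function $\psi\mapsto\mathbb E_wZ(n_w,\psi)-e^{\langle m_w,\psi\rangle}$ is bounded by $e^{aM}v(w)$ on $\|\psi\|_1\le a$. Restrict it to two sites and apply Cauchy's estimates. This shows that the expectations under $\mathbb E_w$ and $\chi^{m_w}$ of any polynomial in $(n(i),n(j))$, of degree at most $2p$ and with bounded coefficients, differ by at most $Cv(w)$.

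On $\{w<\tau\}$, the cutoff in $F$ may be dropped. Under $\chi^{m_w}$, the resulting $X$ and $Y$ are sums of independent centered variables, with variance at most $C\|\psi\|_2^2\le C\varepsilon$. Expanding the squares and using $\|\psi\|_1\le a$, we find
$$|\mathbb E_wX|\le Cv(w),\qquad\mathbb E_w|X|^2+\mathbb E_w|Y|^2\le C(\varepsilon+v(w)).\tag{11}$$

Now let $\varepsilon\le\frac12$. By (6), $G=e^{Y+Y'}$ with $|Y'|\le\varepsilon U$. Thus $|G-1|\le C(|Y|+\varepsilon)$ when $U\le A_0+1$, and $|G|\le Ce^U$ always. Moreover, (6) and the moment bounds give $(\mathbb E_w|W|^2)^{1/2}\le C\varepsilon$. Together with (10) and (11), this yields
$$\mathbb E_w|G-1|^2+\mathbb E_w\big|(G-1)X+GW\big|\le C(\varepsilon+\theta+v(w)).\tag{12}$$

*Step 3: Gronwall's lemma.* Take $\|\phi\|_1\le a$ and $\psi=P_{t-w}\phi$, so that $\varepsilon\le C\epsilon(t-w)$. By (4) and the lattice equation,
$$(\partial_w+\mathcal L)G=e^{-\langle m_w,\psi\rangle}\mathcal L_RZ-G\,\langle f(m_w),\psi\rangle .$$
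For $\varepsilon\le\frac12$ this reads
$$(\partial_w+\mathcal L)G=X+(G-1)X+GW,\tag{13}$$
whose $\mathbb E_w$-expectation is $O(\varepsilon+\theta+v(w))$ by (11) and (12). For $\varepsilon>\frac12$, the expectation is $O(1)=O(\varepsilon)$ by (5) and (10).

Apply Dynkin's formula up to $t\wedge\tau$. The initial expectation is one. The contribution of $\{\tau\le t\}$ to the final value is negligible by Theorem 1: we have $|G_\tau|\le CN^a$ on $\{0<\tau\le t\}$, and $G_0$ has a bounded second moment. Therefore
$$v(t)\le C\theta+C\int_0^t\big(\epsilon(t-w)+v(w)\big)\,dw,$$
and so $v\le C\theta$.

*Step 4: observables.* Choose $a=q(2b+1)$ and restrict to $\psi$ supported on $y_1,\dots,y_q$. The Taylor coefficients of the generating functions in the variables $1+\psi(y_l)$ are the point probabilities. By Cauchy's estimates on $|1+\psi(y_l)|\le2b$, the probabilities of a value $j\in\mathbb N^q$ under $\mathbb E_t$ and $\chi^{m_t}$ differ by at most $C\theta(2b)^{-|j|}$. Summing against $b^{|j|}$ proves the bound for $m_t$. The same argument applies to $c_t$, since $e^{\langle m_t,\psi\rangle}-e^{\langle c_t,\psi\rangle}=O(N^{-2})$.

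*Step 5: optimality.* Consider $\emptyset\to2\mathbb A$ with $k=1$, $D=\mathrm{Id}$ and constant $c_0$, so that $m=c$. Without the cutoff, $\Gamma=\sum_y(2\phi(y)+\phi(y)^2)$ is deterministic. Then (7) with $\phi=\mathbf 1_y$ gives
$$\mathbb E\,2^{n_t(y)}=\exp\Big(c_t+\int_0^tP_{2w}(y,y)\,dw\Big),$$
whereas the Poisson value is $e^{c_t}$. The return probability of the simple random walk satisfies $P_{2w}(y,y)\ge\epsilon(w)/C$. For fixed $t>0$, the integral is therefore at least $\theta_N/C$. Since $\mathbb E\,4^{n_t(y)}\le C$ by the same calculation, restricting to $\{t<\tau\}$ has a negligible effect. ∎

### 4.3 Fluctuations

For smooth $\varphi:\mathbb T^d\to\mathbb R^S$, define
$$\mathcal Y^N_t(\varphi)=\Big(N^{-d}\langle n_t,\varphi\rangle-\int c_t\cdot\varphi\,dx\Big)\mathbf 1\{t<\tau\}.$$
Let $(\varphi_w)_{w\le t}$ be the smooth solution of the backward linearized equation
$$\partial_w\varphi_w+\operatorname{div}(D\nabla\varphi_w)+f'(c_w)^\top\varphi_w=0,\qquad\varphi_t=\varphi .$$

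**Theorem 3.** *In every dimension,*
$$\sup_{t\le T}\mathbb E|\mathcal Y_t^N(\varphi)|\le C(N^{-d/2}+N^{-2}).$$
*For $d\le3$, the finite-dimensional distributions of $N^{d/2}\mathcal Y^N$ converge to those of a centered Gaussian field. Its variance at $(t,\varphi)$ is*
$$\int\sum_sc_0^s(\varphi^s_0)^2dx+\int_0^t\!\!\int\Big[2\sum_sc_w^s\,\nabla\varphi_w^s\cdot D^s\nabla\varphi_w^s+\sum_rk_rc_w^{\alpha_r}(\gamma_r\cdot\varphi_w)^2\Big]dx\,dw .\tag{14}$$
*Covariances are obtained by polarization, with $\varphi_w=0$ for $w>t$.*

Both terms in the rate already occur without reactions, as the initial Poisson noise and the finite-difference error of the heat equation.

The proof follows the usual martingale scheme, as in [13]. Its main input is a Boltzmann–Gibbs principle in the sense of Brox and Rost [5], which we prove in Appendix A.

**Lemma 2.** *Let $Q_w=F(n_w)-f(m_w)-f'(m_w)(n_w-m_w)$. Then*
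$$\mathbb E\Big|N^{-d}\int_0^{t\wedge\tau}\langle Q_w,\varphi_w\rangle\,dw\Big|\le C\big(\theta+K^{p/2}N^{-(d+1)/2}\big).$$

*Proof of Theorem 3.* By (3) and the equation for $\varphi_w$, the drift of $\langle n_w-m_w,\varphi_w\rangle$ is
$$\langle Q_w,\varphi_w\rangle+O(N^{-2}\|n_w-m_w\|_1).$$
Riemann sums of smooth periodic functions have error $O(N^{-2})$. Lemma 2 and (10) thus give, on $\{t<\tau\}$,
$$\mathcal Y_t^N(\varphi)=N^{-d}\big(\langle n_0-m_0,\varphi_0\rangle+\mathcal M_t\big)+\mathcal R,\qquad\mathbb E|\mathcal R|\le C\big(\theta+K^{p/2}N^{-(d+1)/2}\big).$$
Here $\mathcal M$ is a martingale with bounded jumps and predictable quadratic variation
$$\int_0^{t\wedge\tau}\Big[\sum_{y,y'}\omega(y,y')n_w(y)\big(\varphi_w(y')-\varphi_w(y)\big)^2+\sum_{i,r}k_rB^{\alpha_r}(n_w(i))\big(\gamma_r\cdot\varphi_w(i)\big)^2\Big]dw .$$
The integrand is a sum of $N^d$ one-site polynomials with bounded coefficients. Hence $\mathbb E\mathcal M_t^2\le CN^d$. The initial term also has variance $O(N^d)$, which proves the first claim.

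By Theorem 2 applied to pairs of sites, $N^{-d}$ times the integrand differs from its Poisson mean by a quantity whose second moment under $\mathbb E_w$ is $O(N^{-d}+\theta)$. The quadratic variation of $N^{-d/2}\mathcal M$ therefore converges in probability, at each time, to the corresponding time integral in (14).

To include the initial term in the martingale, generate $n_0$ by independent Poisson processes of rates $m_0(y)$ during $[-1,0]$. This adds the first term of (14). The jumps of the rescaled martingale are $O(N^{-d/2})$, so the martingale central limit theorem [10, Theorem 7.1.4] gives the Gaussian limit. For $d\le3$ we have $N^{d/2}\mathbb E|\mathcal R|\to0$. The same argument applies to linear combinations over several times and test functions, which gives joint convergence. ∎

## 5 Gradient structures for the RDME and the RDPDE

We return to the rates without cutoff and assume that $c_0$ is strictly positive. Write
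$$\mathcal H(u|\chi)=\sum_n\Big(u(n)\log\frac{u(n)}{\chi(n)}-u(n)+\chi(n)\Big).$$

### 5.1 Detailed balance

The network satisfies *detailed balance* if its reactions form mutually reverse pairs $\{r,-r\}$ and $k_r\bar c^{\,\alpha_r}=k_{-r}\bar c^{\,\beta_r}$ for some $\bar c\in(0,\infty)^S$. We recall the gradient structures of [18] for this case.

A *channel* $\kappa$ is either such a pair at one site, or the pair of jumps across one edge of $V$. Its data $(\alpha_\kappa,\beta_\kappa,k_\kappa^+,k_\kappa^-)$ are
$$(\alpha_r\mathbf 1_i,\ \beta_r\mathbf 1_i,\ k_r,\ k_{-r})\qquad\text{or}\qquad(\mathbf 1_y,\ \mathbf 1_{y'},\ \omega(y,y'),\ \omega(y,y')).$$
We extend $B^\alpha$ and $m^\alpha$ to $\alpha\in\mathcal N$ by taking products over sites. Then
$$B^\alpha(n+\alpha)\,\chi^m(n+\alpha)=m^\alpha\chi^m(n),\tag{15}$$
so $\bar u=\chi^{\bar c}$ is reversible. The one-way fluxes are
$$J^+_\kappa(n)=k^+_\kappa(B^{\alpha_\kappa}u)(n+\alpha_\kappa),\qquad J^-_\kappa(n)=k^-_\kappa(B^{\beta_\kappa}u)(n+\beta_\kappa).$$

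With $\mathsf C^*(\zeta)=4(\cosh(\zeta/2)-1)$, the gradient structure of the RDME is
$$\mathfrak E_N(u)=N^{-d}\mathcal H(u|\bar u),\qquad\Psi_N^*(u,\eta)=N^{-d}\sum_{\kappa,n}\sqrt{J_\kappa^+J_\kappa^-}\;\mathsf C^*\big(N^d[\eta(n+\beta_\kappa)-\eta(n+\alpha_\kappa)]\big).$$
That of the RDPDE is
$$\mathfrak E(c)=\int\sum_s\Big(c^s\log\frac{c^s}{\bar c^s}-c^s+\bar c^s\Big)dx,$$
$$\Psi^*(c,\mu)=\int\Big[\sum_{\{r,-r\}}\sqrt{k_rk_{-r}}\,c^{(\alpha_r+\beta_r)/2}\,\mathsf C^*(\gamma_r\cdot\mu)+\frac12\sum_sc^s\,\nabla\mu^s\cdot D^s\nabla\mu^s\Big]dx .$$
The primal potentials $\Psi_N$ and $\Psi$ are the Legendre transforms over bounded $\eta$ and smooth $\mu$, respectively.

### 5.2 Convergence along solutions

In [18], the functionals are evaluated at Poisson distributions and at the linear forces $\eta^\mu(n)=N^{-d}\langle n,\mu\rangle$. We evaluate them at the actual solution.

**Theorem 4.** *(a) For every network, $u^\tau_t(n)=\mathbb P(n_t=n,\ t<\tau)$ satisfies*
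$$\sup_{t\le T}\mathcal H(u_t^\tau|\chi^{c_t})\le CN^d\theta_N .$$

*(b) Under detailed balance, the chain does not explode and the same bound holds for $u_t$. Moreover, for every smooth $\mu$,*
$$\sup_{t\le T}|\mathfrak E_N(u_t)-\mathfrak E(c_t)|+\int_0^T|\Psi_N^*(u_t,\eta^\mu)-\Psi^*(c_t,\mu)|\,dt\le C\theta_N,\tag{16}$$
*and both parts of the dissipation converge:*
$$\int_0^T\Psi_N^*(u_t,-\mathrm d\mathfrak E_N(u_t))\,dt=\int_0^T\Psi^*(c_t,-\mathrm d\mathfrak E(c_t))\,dt+O(\theta_N^{1/2}),\tag{17}$$
$$\int_0^T\Psi_N(u_t,\dot u_t)\,dt=\int_0^T\Psi(c_t,\dot c_t)\,dt+O(\theta_N^{1/2}).\tag{18}$$

*Proof.* Let $\chi=\chi^{m_t}$ and $g=\sqrt{u/\chi}$, where $u=u^\tau_t$ in case (a) and $u=u_t$ in case (b). With $\lambda(n,n')$ denoting the jump rates, put
$$\mathcal D_t=\sum_{n,n'}\chi(n)\lambda(n,n')\big(g(n')-g(n)\big)^2 .$$
Appendix B shows that
$$\sup_{t\le T}\mathcal H(u|\chi)+\int_0^T\mathcal D_t\,dt\le CN^d\theta .\tag{19}$$
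It also shows that, under detailed balance, there is no explosion and Theorem 2 holds for polynomials with $\mathbb E$ in place of $\mathbb E_t$.

The function $\log(\chi/\chi^{c_t})$ is a sum of affine one-site functions with coefficients $O(N^{-2})$. Thus (19) gives both entropy bounds. Similarly, $\log(\chi/\bar u)$ is such a sum with bounded coefficients, so
$$\mathfrak E_N(u_t)=N^{-d}\mathcal H(u_t|\chi)+N^{-d}\,\mathbb E\log\frac{\chi}{\bar u}(n_t)=\mathfrak E(c_t)+O(\theta).$$

For the potentials, set
$$j^+_\kappa=k^+_\kappa m_t^{\alpha_\kappa},\qquad j^-_\kappa=k_\kappa^-m_t^{\beta_\kappa},\qquad g^+_\kappa=g(\cdot+\alpha_\kappa),\qquad g^-_\kappa=g(\cdot+\beta_\kappa).$$
By (15), $J^\pm_\kappa=j_\kappa^\pm\,\chi\,(g_\kappa^\pm)^2$. In the norm of $L^2(\chi)$,
$$\mathcal D_t=\sum_\kappa(j_\kappa^++j_\kappa^-)\|g_\kappa^+-g_\kappa^-\|^2,\qquad\|g_\kappa^+\|^2=\frac{\mathbb EB^{\alpha_\kappa}(n_t)}{m_t^{\alpha_\kappa}}=1+O(\theta),$$
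and likewise $\|g_\kappa^-\|^2=1+O(\theta)$. By polarization,
$$\Psi_N^*(u_t,\eta^\mu)=N^{-d}\sum_\kappa\sqrt{j^+_\kappa j^-_\kappa}\;\mathsf C^*(\langle\beta_\kappa-\alpha_\kappa,\mu\rangle)\Big[1+O(\theta)-\tfrac12\|g_\kappa^+-g_\kappa^-\|^2\Big].$$
With the bracket replaced by one, this is the expression computed in [18]. It equals $\Psi^*(c_t,\mu)+O(N^{-2})$, by (3), Taylor expansion at the edge midpoints and $\mathsf C^*(\zeta)=\zeta^2/2+O(\zeta^4)$. The remainder is $O(\theta+N^{-d}\mathcal D_t)$, which proves (16).

Next, for $\eta=-\mathrm d\mathfrak E_N(u_t)$ the argument of $\mathsf C^*$ is $\log(J_\kappa^+/J_\kappa^-)$. Each summand becomes $2(\sqrt{J^+_\kappa}-\sqrt{J^-_\kappa})^2$, so
$$\Psi_N^*(u_t,-\mathrm d\mathfrak E_N(u_t))=2N^{-d}\sum_\kappa\Big\|\Big(\sqrt{j^+_\kappa}-\sqrt{j^-_\kappa}\Big)g^+_\kappa+\sqrt{j^-_\kappa}\,(g^+_\kappa-g^-_\kappa)\Big\|^2 .$$
The first term inside the norm alone gives $\Psi^*(c_t,-\mathrm d\mathfrak E(c_t))+O(N^{-1}+\theta)$, again by (3) and Taylor expansion. The second alone gives a time integral of order $\theta$, by (19). The Cauchy–Schwarz inequality for the cross term proves (17).

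Finally, the RDME satisfies the energy-dissipation balance (Appendix B)
$$\int_0^T\big[\Psi_N(u_t,\dot u_t)+\Psi_N^*(u_t,-\mathrm d\mathfrak E_N(u_t))\big]dt=\mathfrak E_N(u_0)-\mathfrak E_N(u_T).\tag{20}$$
The smooth positive solution $c$ satisfies the analogous identity by the chain rule. Hence (18) follows from (16) and (17). ∎

Three remarks clarify the scope of the results.

(1) In [18], $\eta^\mu$ serves as an approximate minimizer of $\Psi_N^*(\chi^c,\eta)$ under the constraint $N^d\partial_c\mathbb E_{\chi^c}\eta=\mu$. The exact infimum need not converge to $\Psi^*$. For $\emptyset\rightleftharpoons2\mathbb A$, parity is conserved, so the bounded force $\eta=L(-1)^{\|n\|_1}$ has zero cost. Since $\mathbb E_{\chi^c}\eta=Le^{-2\|c\|_1}$, a suitable $L$ realizes any constant $\mu$. Yet $\Psi^*(c,\mu)>0$ for constant $\mu\ne0$. This is why Theorem 4 does not use the exact pull-back.

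(2) Relative to the lattice solution $m$, the proofs of Theorems 1 and 2 use only uniform ellipticity and $0\le m\le M$. They thus cover rough coefficients, as well as the convention of [18], where $D$ is evaluated at an endpoint of each edge and $m-c=O(N^{-1})$.

(3) Positivity of $D$ cannot simply be dropped. For $2\mathbb A\to\emptyset$ with $D=0$, every initially odd site keeps a particle forever, whereas the solution of (2) tends to zero.

## 6 Conclusions

The hydrodynamic limit of the RDME requires no structural assumption on the reaction network. For as long as the RDPDE remains smooth, diffusion keeps the occupation numbers small and restores Poisson statistics faster than reactions disturb them. The remaining error $\theta_N$ is the order of the time that two particles created at one site spend together. Under detailed balance, this estimate gives the limit of the gradient structures anticipated in [18], evaluated along the true solutions.

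Several questions remain. We make no claim beyond a possible blow-up time $T^*$, and our theorems start from local equilibrium. Theorem 3 does not include tightness in path space. Theorem 4 is not a $\Gamma$-convergence statement for arbitrary curves, which would be a natural step towards large deviations.

## Appendix A. The Boltzmann–Gibbs principle

We prove Lemma 2 with the notation of sec. 4.2, where we now know that $v\le C\theta$. Let $H_w(\psi)=G-1-Y$. Writing $n$ and $m$ for their values at site $i$ and time $w$, we have
$$\partial_z^\alpha\big[e^{z\cdot m}H_w(z\mathbf 1_i)\big]_{z=0}=B^\alpha(n)-m^\alpha-\nabla_m(m^\alpha)\cdot(n-m).$$
Before $\tau$, $Q_w(i)$ is a linear combination of these expressions. By Cauchy's integral formula, it suffices to bound $\mathbb E|\mathcal I|$, where
$$\mathcal I=N^{-d}\int_0^{t\wedge\tau}\sum_ia_w(i)\,H_w(z\mathbf 1_i)\,dw,$$
uniformly over $|z|\le\frac12$ and deterministic weights $|a_w(i)|\le1$.

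For $w<t'\le t$, write $\psi^i=P_{t'-w}(z\mathbf 1_i)$, $G^i=G_w(\psi^i)$ and
$$\bar\epsilon=\epsilon(t'-w)+\theta\le CN^{-1}(t'-w)^{-1/2}.$$
By (1) and the symmetry of $P$, we have $\|\psi^i\|_\infty\le\min(\frac12,C\bar\epsilon)$ and $\sum_i|\psi^i(j)|\le1$ for every site $j$. Introduce the corrector
$$\Xi_w=N^{-d}\int_w^t\sum_ia_{t'}(i)\,H_w(\psi^i)\,dt'.$$
Since $(\partial_w+\mathcal L)Y=X$, eq. (13) gives $(\partial_w+\mathcal L)H=(G-1)X+GW$. Dynkin's formula therefore reads
$$\mathcal I=\Xi_0-\Xi_{t\wedge\tau}+N^{-d}\int_0^{t\wedge\tau}\!\!\int_w^t\sum_ia_{t'}(i)\,\big[(G-1)X+GW\big](\psi^i)\,dt'\,dw+\mathcal M',$$
where $\mathcal M'$ is the final value of a martingale started at zero.

The double integral has $L^1$ norm $O(\theta)$ by (12). Since $\Xi_t=0$, the term $\Xi_{t\wedge\tau}$ is negligible in $L^1$, as in Step 3 of Theorem 2. Under the initial Poisson law,
$$\mathbb E|H_0(\psi)|^2=e^{\langle m_0,|\psi|^2\rangle}-1-\langle m_0,|\psi|^2\rangle .$$
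Hence $\mathbb E|H_0(\psi^i)|\le C\epsilon(t')$ and $\mathbb E|\Xi_0|\le C\theta$.

It remains to bound $\mathbb E|\mathcal M'|^2$. This is the time integral of the squared jumps of $\Xi$, weighted by their rates, under $\mathbb E_w$.

### Reaction part

Reaction $r$ at site $j$ changes $H_w(\psi^i)$ by
$$G^i\big[(1+\psi^i(j))^{\gamma_r}-1\big]-\gamma_r\cdot\psi^i(j).$$
The modulus of this change is at most $C|\psi^i(j)|\,(|G^i-1|+\|\psi^i\|_\infty)$. By (12) and Minkowski's inequality, the jump of $\Xi$ has $L^2(\mathbb E_w)$ norm at most
$$CN^{-d}\int_w^t\bar\epsilon^{\,1/2}dt'\le CN^{-d-1/2}.$$
There are $O(N^d)$ such transitions, each with rate $O(K^p)$. Their contribution is $O(K^pN^{-d-1})$.

### Diffusion part

For a jump from $y$ to $y'$, write $\nabla\psi=\psi(y')-\psi(y)$. The sum $\sum_ia_{t'}(i)H_w(\psi^i)$ changes by
$$\nabla(P_{t'-w}\Theta)-\sum_ia_{t'}(i)\,G^i\,\frac{\psi^i(y)}{1+\psi^i(y)}\,\nabla\psi^i,\qquad\Theta(i):=a_{t'}(i)(G^i-1)z .$$
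Apply the Cauchy–Schwarz inequality to the second term, using $\sum_i|\psi^i(y)|^2\le C\bar\epsilon$. The squared changes, summed with weights $\omega(y,y')$, are then at most
$$2\,\mathcal E(P_{t'-w}\Theta)+C\bar\epsilon\sum_i|G^i|^2\,\mathcal E(\psi^i).$$
By (1) and (12), this has $\mathbb E_w$-expectation at most $CN^d\bar\epsilon/(t'-w)$. Before $\tau$, the jump rate is at most $K\omega(y,y')$. Minkowski's inequality thus bounds the diffusive contribution by
$$CKN^{-d}\sup_w\Big(\int_w^t\big(\bar\epsilon/(t'-w)\big)^{1/2}dt'\Big)^2\le CKN^{-d-1}.$$

Together, the two parts give $\mathbb E|\mathcal M'|^2\le CK^pN^{-d-1}$, which proves Lemma 2. ∎

## Appendix B. Entropy estimates for the RDME

### Entropy production

We use Yau's method [21], keeping the dissipation term as in [13], for a killed chain. For $K'\ge K$, let $\tau'$ be the exit time from the finite set $\mathcal N'=\{\|n\|_\infty\le K'\}$. Put $u(n)=\mathbb P(n_t=n,\ t<\tau')$, $\chi=\chi^{m_t}$ and $g=\sqrt{u/\chi}$. The function $g$ is positive on $\mathcal N'$ and zero outside it.

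Abbreviating $g=g(n)$, $g'=g(n')$ and $\chi\lambda=\chi(n)\lambda(n,n')$, the forward equation gives
$$\frac{d}{dt}\mathcal H(u|\chi)=\sum_{n,n'\in\mathcal N'}\chi\lambda\,g^2\log\frac{g'^2}{g^2}-\sum_{n\in\mathcal N',\,n'\notin\mathcal N'}\chi\lambda\,g^2\log g^2-\sum_nu\,\partial_t\log\chi .$$
In the first sum we use $g^2\log(g'^2/g^2)\le2g(g'-g)$. In the second, where $g'=0$, we use $-g^2\log g^2\le2g(g'-g)+3$. The expression $2g(g'-g)=g'^2-g^2-(g'-g)^2$ vanishes for $n\notin\mathcal N'$, so it may be summed over all pairs. We obtain
$$\frac{d}{dt}\mathcal H(u|\chi)+\mathcal D_t\le\sum_nu\,\Upsilon+3\sum_{n\in\mathcal N',\,n'\notin\mathcal N'}\chi\lambda,\qquad\Upsilon=\frac{\mathcal L^*\chi-\partial_t\chi}{\chi},\tag{21}$$
where $\mathcal L^*$ is the forward operator without cutoff.

The boundary sum is at most $CN^{d+2}(K')^p\,\chi(\|n\|_\infty>K'-p)$. By Poisson tail bounds, it is negligible, uniformly in $K'\ge K$.

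To compute $\Upsilon$, use (15) and $\partial_t\log\chi=\langle n/m-1,\dot m\rangle$. The diffusion part of $\mathcal L^*\chi/\chi$ is $\langle n/m-1,\Delta_Nm\rangle$, and it cancels exactly. What remains is
$$\Upsilon=\sum_{i,r}k_r\,m(i)^{\alpha_r}\Big[\frac{B^{\beta_r}(n(i))}{m(i)^{\beta_r}}-\frac{B^{\alpha_r}(n(i))}{m(i)^{\alpha_r}}-\gamma_r\cdot\Big(\frac{n(i)}{m(i)}-1\Big)\Big].$$
Each summand is a one-site polynomial with bounded coefficients and Poisson mean zero. For $K'=K$, Theorem 2 therefore bounds the right-hand side of (21) by $CN^d\theta$. The initial entropy is $\chi^{m_0}(\mathcal N\setminus\mathcal N')\le1\le N^d\theta$. This proves (19) in case (a).

### Removing the killing under detailed balance

The reversible distribution $\bar u$ is subinvariant for the minimal chain and has finite mean jump rate. Starting from $\bar u$, the expected number of jumps in a bounded interval is thus finite. Since $\bar u>0$, the chain does not explode from any state.

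Its semigroup is a contraction on $L^2(\bar u)$, so
$$\|u_t/\bar u\|_{L^2(\bar u)}\le\|u_0/\bar u\|_{L^2(\bar u)}\le e^{CN^d}.$$
The Cauchy–Schwarz inequality gives $\mathbb Ee^{\|n_t\|_1}\le e^{CN^d}$, and hence $\mathbb E\|n_t\|_1^j\le C_jN^{jd}$ for all $j$. By Theorem 1, a polynomial observable then has negligible absolute expectation on $\{\tau\le t\}$.

Theorem 2 therefore holds for polynomials with the restriction $\{t<\tau'\}$, uniformly in $K'\ge K$, and also with no restriction. So the right-hand side of (21) is at most $CN^d\theta$ for every $K'$. Integrating, letting $K'\to\infty$ and applying Fatou's lemma proves (19) in case (b).

### The energy-dissipation balance

By the moment bounds, $\sum_{\kappa,n}J^\pm_\kappa$ is bounded on $[0,T]$ for fixed $N$. For bounded $\eta$ we may therefore sum by parts:
$$\sum_n\eta\,\dot u_t-\Psi_N^*(u_t,\eta)=N^{-d}\sum_{\kappa,n}\Big[(J^+_\kappa-J^-_\kappa)\,\zeta-\sqrt{J^+_\kappa J^-_\kappa}\;\mathsf C^*(\zeta)\Big],$$
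where $\zeta=N^d[\eta(n+\beta_\kappa)-\eta(n+\alpha_\kappa)]$. Each bracket is concave in $\zeta$, vanishes at zero, and is maximal at $\zeta=\log(J_\kappa^+/J_\kappa^-)$.

Choose $\eta=-N^{-d}[\log(u_t/\bar u)]_L$, where $[\cdot]_L$ is truncation to $[-L,L]$. As $L\to\infty$, each $\zeta$ moves monotonically from zero to its maximizer. Monotone convergence gives
$$\Psi_N(u_t,\dot u_t)+\Psi_N^*(u_t,-\mathrm d\mathfrak E_N(u_t))=N^{-d}\sum_{\kappa,n}(J^+_\kappa-J^-_\kappa)\log\frac{J^+_\kappa}{J^-_\kappa}.$$

For the same $\eta$, the truncated entropy
$$N^{-d}\sum_n\bar u(n)\int_1^{u_t(n)/\bar u(n)}[\log x]_L\,dx$$
has time derivative $-N^{-d}\sum_{\kappa,n}(J^+_\kappa-J^-_\kappa)\zeta$, and it increases to $\mathfrak E_N(u_t)$ as $L\to\infty$. Integrating in time and using monotone convergence once more proves (20). ∎
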